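\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Averaging across separatrices for Hamiltonian systems with mixing or chaotic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Freidlin--Wentzell averaging principle, including the gluing conditions at separatrices, for Hamiltonian systems with one degree of freedom and a small area-preserving stationary forcing whose correlation time is of order one. The forcing need not be Gaussian or Markov. It may mix at a polynomial rate, and it may be generated by a deterministic semiflow. The limit is a diffusion on the Reeb graph whose gluing weights are the variances of the Melnikov integrals. As an application, we treat forced oscillators with several potential wells.
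\end{abstract}

\section{Introduction}

There is an extensive theory of small white noise perturbations of Hamiltonian systems with one degree of freedom~\cite{BvR,FWeber,FW93,FW94,Sowers}; the aim is to describe the slow evolution of the energy. In the presence of saddles, the energy does not determine the orbit, and the appropriate slow variable lies in the Reeb graph of the Hamiltonian. Freidlin \& Wentzell~\cite{FW94} proved convergence to a diffusion on this graph. The difficult part is the gluing condition at a vertex, which governs the choice of branch at a separatrix.

In many applications the forcing is not white. It is a stationary process, or the output of a chaotic system, that evolves on the same timescale as the unperturbed motion. This leads to equations of the form
\begin{equation}\label{eq:ode}
\dot x=X(x)+\eps\sum_{i=1}^d v_i(T_t\omega)\,b_i(x),
\end{equation}
where $X$ is Hamiltonian and $T_t$ is a measure-preserving flow or semiflow. Away from separatrices, diffusion of the energy on the timescale $\eps^{-2}$ is classical for mixing noise; see Khasminskii~\cite{Khas} and Cogburn \& Ellison~\cite{CE}. However, the action-angle coordinates used in~\cite{CE} break down at a separatrix. More recently, Gomez {\em et al.}~\cite{GILN} treated a single well driven by algebraically decorrelating Gaussian noise, and stated gluing conditions for several wells only as an expectation. The closest result with gluing conditions is due to Yan~\cite{Yan}. There the forcing is a Markov diffusion that is much faster than the Hamiltonian motion, so the energy change along one loop of the separatrix is a sum of many small contributions. In~\eqref{eq:ode}, by contrast, each loop produces a single kick with an essentially arbitrary law, and no Markov property is available. To our knowledge, the behaviour at the vertices has remained open in this setting.

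In this paper, we solve the problem for area-preserving perturbations and absolutely continuous initial distributions, under a Gordin-type condition on $v$. The limit is a diffusion on the graph, and the gluing weight of a homoclinic loop is the variance of its Melnikov integral. For bounded strongly mixing noise, the rate $O(s^{-2-\delta})$ suffices. No smoothness or nonarithmeticity is required of the law of the forcing.

Inside the edges, we use martingale approximation~\cite{Gordin} in the form of Kurtz's perturbed test functions~\cite{Kurtz}. Near a separatrix, we do not estimate exit times or exit probabilities. Instead, we magnify the occupation density in a layer of width $\eps$ and take a weak limit, in the spirit of two-scale convergence~\cite{Allaire}. The limit is a bounded invariant density for a random version of Chirikov's separatrix map~\cite{Chirikov}. A Liouville theorem for this map shows that the macroscopic density is continuous at the vertex, and this yields the gluing condition.

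The paper is organised as follows. Section~\ref{sec:setup} defines the limiting diffusion. Section~\ref{sec:inv} treats invertible flows with a filtration, which includes stationary random forcing, and Section~\ref{sec:non} treats noninvertible dynamical systems. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:osc} contains the application to oscillators.

\paragraph{Notation}
We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$ independent of $\eps$. The $L^p$ norm is $|\;|_p$, and $p'$ is the exponent conjugate to $p$. Vector fields act on functions as derivations. All sigma-algebras are complete.

\section{The limiting diffusion}\label{sec:setup}

Let $M$ be a closed connected surface with an area form, and fix a Riemannian metric inducing this form. For convenience, the total area is one. Let $H:M\to\R$ be a smooth Morse function such that no connected component of a level set contains two critical points. Let $X$ be the Hamiltonian vector field, with flow $\phi_t$, and set $a=|X|=|\nabla H|$. Let $b_1,\dots,b_d$ be smooth divergence-free vector fields and define $\beta=(b_1H,\dots,b_dH)$. Note that $|\beta|\ll a$.

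Collapsing each component of each level set to a point gives the Reeb graph $\Gamma$ and a projection $\pi:M\to\Gamma$. We identify a function $F$ on $\Gamma$ with $F\circ\pi$. Each edge is parametrised by $h=H$, and primes denote $d/dh$. If $z$ is not a vertex, then $\pi^{-1}z$ is a closed orbit of period $\tau(z)$, and we write $\oint_zf=\int_0^{\tau(z)}f(\phi_tx)\,dt$ for $x\in\pi^{-1}z$. Then
\[
\int_Mf\,dx=\int_\Gamma\Big(\oint_zf\Big)dh,\qquad \varpi:=\pi_*\Leb=\tau\,dh .
\]
Extrema of $H$ correspond to vertices of degree one, called centres. The level component of a saddle $o$ is a figure eight, consisting of $o$ and two homoclinic orbits $\ell_1(s),\ell_2(s)$, $s\in\R$. Three edges meet at $o$. Orbits in $e_1$ follow $\ell_1$, orbits in $e_2$ follow $\ell_2$, and orbits in $e_0$ follow $\ell_1$ and $\ell_2$ alternately.

Let $T_t$ be a jointly measurable measure-preserving flow or semiflow on a standard probability space $(\Lambda,\cF,\mu)$. Fix $p\in[2,\infty]$ and let $v\in L^p(\Lambda,\R^d)$ with $\E v=0$. Write
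\[
V(x,\omega)=\sum_iv_i(\omega)b_i(x),\qquad g(x,\omega)=VH=v(\omega)\cdot\beta(x).
\]
Let $x_t$ solve~\eqref{eq:ode} with $x_0=x$. The skew product $S_t=S_t^\eps:(x,\omega)\mapsto(x_t,T_t\omega)$ preserves $m=\Leb\times\mu$. The process of interest is
\[
Z^\eps(t)=\pi(x_{t/\eps^2}),\qquad Z^\eps\in C([0,\infty),\Gamma).
\]

\subsection{Coefficients and gluing conditions}

Define $R_{ij}(s)=\E(v_i\,v_j\circ T_s)$ and $R(-s)=R(s)^T$ for $s\ge0$. Our hypotheses will imply that $R$ is integrable. Set
\begin{align}
D(z)&=\oint_z\int_\R\beta^TR(s)\,\beta\circ\phi_s\,ds,\label{eq:D}\\
\sigma^2(\ell)&=\int_\R\int_\R\beta(\ell(s))^TR(u-s)\,\beta(\ell(u))\,ds\,du.\label{eq:sigma}
\end{align}
For a flow, $\sigma^2(\ell)$ is the variance of the Melnikov integral $\int_\R g(\ell(s),T_s\omega)\,ds$, whose study for random forcing goes back at least to~\cite{FreySimiu}. At each saddle, define
\[
\sigma^2_{e_1}=\sigma^2(\ell_1),\qquad \sigma^2_{e_2}=\sigma^2(\ell_2),\qquad \sigma^2_{e_0}=\sigma^2(\ell_1)+\sigma^2(\ell_2).
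\]
Throughout, we assume the nondegeneracy condition
\begin{equation}\label{eq:ND}
D>0\text{ on every open edge},\qquad \sigma^2(\ell)>0\text{ for every homoclinic orbit }\ell.
\end{equation}
Lemma~\ref{lem:D} below shows that $D$ is continuous on each edge $e$ and tends to $\sigma_e^2$ at a saddle.

Let $\Gamma^\circ$ denote $\Gamma$ with the centres removed. Let $H^1_{\rm loc}$ be the space of \emph{continuous} functions on $\Gamma^\circ$ with locally square integrable derivative. The form
\[
\cE(F,G)=\frac12\int_\Gamma DF'G'\,dh,\qquad\text{with domain } \{F\in L^2(\varpi)\cap H^1_{\rm loc}:\cE(F,F)<\infty\},
\]
is closed since $D$ is bounded below on compact subsets of $\Gamma^\circ$, and it is Markovian. Let $\cL$ be its generator on $L^2(\varpi)$. Thus
\begin{equation}\label{eq:L}
\cL F=\frac1{2\tau}(DF')'\ \text{ on the edges},\qquad \sum_{i=0}^2\sigma^2_{e_i}\,\partial_{e_i}F(o)=0\ \text{ at each saddle } o,
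\end{equation}
where $\partial_e$ is the derivative along $e$ with respect to $|H-H(o)|$. The semigroup $e^{t\cL}$ is symmetric, Markov and conservative. (Dirichlet forms were used in this way for white noise in~\cite{BvR}.)

\subsection{The unperturbed flow}\label{sec:box}

Although $D\phi_s$ grows exponentially at a saddle, its mean grows almost linearly.

\begin{lemma}\label{lem:shear}
$\int_M\|D\phi_s\|\,dx\ll(1+s)\log(2+s)$ for $s\ge0$.
\end{lemma}

\begin{proof}
Off the critical points, let $Y=\nabla H/a^2$. Since $XH=0$ and $YH=1$, we have $[X,Y]=cX$ for a function $c$, and $|c|\ll a^{-2}$. Hence
\[
D\phi_sX=X\circ\phi_s,\qquad D\phi_sY=Y\circ\phi_s-\Big(\int_0^sc\circ\phi_u\,du\Big)X\circ\phi_s.
\]
Write $a_u=a\circ\phi_u$. Using the orthonormal frame $X/a$, $aY$,
\[
\|D\phi_s\|\ll a_s/a+a/a_s+a\,a_s\int_0^sa_u^{-2}\,du.
\]
Near a critical point, $a$ is comparable to the distance to that point. In particular $1/a\in L^1$, so the first two terms have bounded integrals. By invariance of area, the integral of the third term is $\int_MI\,dx$ where $I=a^{-2}\int_0^sa_{-u}\,a_{s-u}\,du$.

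Fix $L$ such that $a_u\le e^{L|u|}a$. The set $\{a\le e^{-Ls}\}$ has area $O(e^{-2Ls})$, and $I\le se^{Ls}$, so this set contributes $O(1)$. Away from the critical points, $I\ll s$. The same holds near a centre, where $a_u$ is comparable to $a$ for all $u$.

Finally, consider a closed orbit through a point close to a saddle. Its length is uniformly bounded. It must leave a fixed neighbourhood of the saddle, so its period is at least a constant times $\log(1/a)$. Hence $\int_0^sa_{-u}\,du\ll1+s/\log(1/a)$. The remaining region therefore contributes at most a constant times
\[
\int_{\{e^{-Ls}\le r\le1/2\}}\Big(1+\frac s{\log(1/r)}\Big)\frac{dr}r\ll(1+s)\log(2+s).\qedhere
\]
\end{proof}

We also require coordinates near the figure eight of a saddle $o$. Replace $H$ by $\pm(H-H(o))$, reversing the orientation of $M$ if the sign is negative. This does not change $X$ or $\cL$, and we can arrange that $H(o)=0$, that $H>0$ on $e_0$, and that $H<0$ on $e_1$ and $e_2$.

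For $j=1,2$, choose a smooth curve $h\mapsto\iota_j(h,0)$ through $\ell_j(0)$ along which $H=h$, and set $\iota_j(h,s)=\phi_s\iota_j(h,0)$. For each $N\ge1$ there exists $\delta>0$ such that $\iota_1$ and $\iota_2$ are area-preserving embeddings of $\{|h|\le\delta,\,|s|\le N+1\}$ with disjoint images. We call these images flow boxes. For $0<|h|\le\delta$, the orbits at level $h$ in $e_0,e_1,e_2$ consist of the arcs $\iota_j(h,[-N,N])$ together with \emph{corner arcs}. These run from $\iota_j(h,N)$ to $\iota_{j'}(h,-N)$, where
\begin{equation}\label{eq:next}
j'=j\ \text{ if }h<0,\qquad j'=3-j\ \text{ if }h>0.
\end{equation}
By the Morse lemma, after decreasing $\delta$, the corner arcs have length at most $r(N)$, where $r(N)\to0$ as $N\to\infty$. Equivalently,
\begin{equation}\label{eq:corner}
\int_{\text{corner arc}}a\,dt\le r(N).
\end{equation}

\section{Invertible setting}\label{sec:inv}

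In this section, $T_t$ is a flow. We suppose that there is a sigma-algebra $\cF_0\subset\cF$ such that $v$ is $\cF_0$-measurable and
\begin{equation}\label{eq:K}
\cF_t=T_t^{-1}\cF_0\text{ is nondecreasing},\qquad \bigcap_t\cF_t\text{ is trivial},\qquad \bigvee_t\cF_t=\cF.
\end{equation}
In particular, $T_t$ is mixing. Let $\bar v_s=\E(v\circ T_s|\cF_0)$ and $\gamma(s)=|\bar v_s|_{p'}$. Our main hypothesis is the weighted Gordin condition
\begin{equation}\label{eq:H}
\int_1^\infty s\log s\;\gamma(s)\,ds<\infty.
\end{equation}
Note that $\gamma$ is bounded and that $|R(s)|\ll\gamma(|s|)$. Pairing $v\in L^p$ with conditional expectations in $L^{p'}$ follows Dedecker \& Rio~\cite{DR}.

\begin{thm}\label{thm:inv}
Assume~\eqref{eq:ND}, \eqref{eq:K} and~\eqref{eq:H}. Let $\nu$ be a probability measure on $M\times\Lambda$ that is absolutely continuous with respect to $m$. Then, under $\nu$,
\[
Z^\eps\to_wZ\quad\text{in }C([0,\infty),\Gamma)\quad\text{as }\eps\to0,
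\]
where $Z$ is the Markov process with generator~\eqref{eq:L} and $Z(0)$ has the law of $\pi x$ under $\nu$.
\end{thm}

\begin{rmk}
The theorem does not cover friction or a deterministic initial point. Also, the measurability assumption on $v$ excludes general H\"older observables of Anosov flows. We do not know whether the weight in~\eqref{eq:H} is optimal.
\end{rmk}

\subsection{Martingales}

Let $\cB$ be the Borel sigma-algebra of $M$ and set $\cG=\cB\otimes\cF_0$. For $t\ge0$, the point $x_t$ is $\cB\otimes\cF_t$-measurable and $x_{-t}$ is $\cG$-measurable. Consequently, for $t\ge0$,
\begin{equation}\label{eq:adapt}
\Phi\text{ is $\cG$-measurable}\quad\Longrightarrow\quad\Phi\circ S_{-t}\text{ is $\cG$-measurable}.
\end{equation}
Choose a jointly measurable version of $\bar v_s$ and define
\[
\chi=\int_0^\infty\bar v_s\cdot\beta\circ\phi_s\,ds,\qquad A=g\chi,\qquad B=\int_0^\infty\bar v_s\cdot V(\beta\circ\phi_s)\,ds.
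\]
Let $\chi^*=\int_0^\infty|\bar v_s|\,ds$. By H\"older's inequality,
\[
\E(\chi^*)^2\le2\iint_{0<s<u}|\bar v_s|_p|\bar v_u|_{p'}\,ds\,du\le2|v|_p\int_0^\infty u\gamma(u)\,du<\infty.
\]
Hence $\chi$ and $A$ are continuous in $x$ for almost every $\omega$, and
\begin{equation}\label{eq:A}
|\chi|\ll\chi^*\in L^2,\qquad |A|\ll a\,|v|\chi^*,\qquad |v|\chi^*\in L^1.
\end{equation}
Moreover, $B\in L^1(m)$ by Lemma~\ref{lem:shear} and~\eqref{eq:H}.

Let $\cC$ be the set of functions on $\Gamma$ that are smooth on each edge and constant near each vertex. For $F\in\cC$, the functions $F,F',F''$ are smooth on $M$, and we define
\[
W_F=F+\eps F'\chi,\qquad U_F=F''A+F'B.
\]

\begin{lemma}\label{lem:dynkin}
For $F\in\cC$, $t\ge0$ and every bounded $\cG$-measurable $\Phi$,
\[
\int\Phi\,(W_F\circ S_t-W_F)\,dm=\eps^2\int_0^t\!\int\Phi\;U_F\circ S_r\,dm\,dr.
\]
\end{lemma}

\begin{proof}
Let $f=F'\beta$. Since $F'$ is $\phi_s$-invariant,
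\[
F'\chi=\int_0^\infty\bar v_s\cdot f\circ\phi_s\,ds,\qquad U_F=\int_0^\infty\bar v_s\cdot V(f\circ\phi_s)\,ds.
\]
For $0\le r\le u$, define
\[
I(r,u)=\int\Phi\;(v\circ T_u)\cdot f(\phi_{u-r}x_r)\,dm,\qquad
J(r,u)=\int\Phi\;(v\circ T_u)\cdot\{V(f\circ\phi_{u-r})\}\circ S_r\,dm.
\]
In both integrals, every factor other than $v\circ T_u$ is $\cB\otimes\cF_r$-measurable. Hence $v\circ T_u$ can be replaced by $\bar v_{u-r}\circ T_r$. Since $S_r$ preserves $m$,
\[
|I(r,u)|\ll\gamma(u-r),\qquad |J(r,u)|\ll\gamma(u-r)\int_M\|D\phi_{u-r}\|\,dx,
\]
and
\[
\int_r^\infty I(r,u)\,du=\int\Phi\,(F'\chi)\circ S_r\,dm,\qquad \int_r^\infty J(r,u)\,du=\int\Phi\;U_F\circ S_r\,dm.
\]
By~\eqref{eq:ode}, the derivative of $r\mapsto f(\phi_{u-r}x_r)$ is $\eps\{V(f\circ\phi_{u-r})\}\circ S_r$. Therefore $I(t\wedge u,u)-I(0,u)=\eps\int_0^{t\wedge u}J(r,u)\,dr$. Integrating over $u\ge0$,
\[
\int_0^tI(u,u)\,du+\int\Phi\,\{(F'\chi)\circ S_t-F'\chi\}\,dm=\eps\int_0^t\!\int\Phi\;U_F\circ S_r\,dm\,dr.
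\]
Finally, $\eps\int_0^tI(u,u)\,du=\int\Phi\,(F(x_t)-F(x))\,dm$.
\end{proof}

\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(a)] $D$ is absolutely continuous on each closed edge, and
\[
\oint_z\E A=\tfrac12D(z),\qquad\oint_z\E B=\tfrac12D'(z).
\]
In particular, $\oint_z\E U_F=\frac12(DF')'(z)$.
\item[(b)] $D\ll|H-H(o)|$ near a centre $o$.
\item[(c)] At a saddle, $\int_\R\E A(\ell_j(s),\cdot)\,ds=\frac12\sigma^2(\ell_j)$, and $D\to\sigma_e^2$ along each edge $e$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\E A=\int_0^\infty\beta^TR(s)\,\beta\circ\phi_s\,ds$. Positive and negative $s$ contribute equally to~\eqref{eq:D}, so $\oint\E A=\frac12D$. The first identity in~(c) follows in the same way from~\eqref{eq:sigma}.

Let $G$ be smooth with compact support in an open edge. Since $b_i$ is divergence-free, $\int_MG\,b_i(\beta_j\circ\phi_s)\,dx=-\int_MG'\beta_i\,\beta_j\circ\phi_s\,dx$. Hence
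\[
\int_MG\,\E B\,dx=-\int_MG'\,\E A\,dx=-\frac12\int G'D\,dh.
\]
This proves~(a), since $B\in L^1(m)$.

Near a centre, $\tau$ is bounded and $|\beta|^2\ll|H-H(o)|$, which gives~(b). For the rest of~(c), note that $\E A$ is continuous and that $|\E A|\ll a$. By~\eqref{eq:corner}, the corner arcs contribute $O(r(N))$ to $\oint_z\E A$. The other arcs converge to $\ell_j([-N,N])$ as $z\to o$. Now let $N\to\infty$.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
Under $m$, the processes $Z^\eps$ are tight in $C([0,\infty),\Gamma)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is compact and $\cC$ separates points, it suffices to prove tightness of $F(Z^\eps)$ on $[0,t_*]$ for each $F\in\cC$ and $t_*>0$. Let
\[
v^*=\int_0^1|v\circ T_u|\,du+\chi^*+\chi^*\circ T_1\in L^2.
\]
Then $|F(x_t)-W_F\circ S_n|\ll\eps\,v^*\circ T_n$ for $t\in[n,n+1]$. Also, $\eps\max_{n\le t_*/\eps^2}v^*\circ T_n\to0$ in probability. So it suffices to consider the sums of $\Delta\circ S_n$, where $\Delta=W_F\circ S_1-W_F$. By Lemma~\ref{lem:dynkin},
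\[
\Delta=\eps Y^\eps+\eps^2\bar U^\eps,\qquad \E(Y^\eps|\cG)=0,\qquad\bar U^\eps=\E\Big(\int_0^1U_F\circ S_r\,dr\Big|\cG\Big).
\]

The family $\bar U^\eps$ is uniformly integrable, because every $U_F\circ S_r^\eps$ has the same distribution. Hence $\bar U^\eps$ is the sum of a term bounded uniformly in $\eps$ and a term with arbitrarily small $L^1$ norm. The first gives an equicontinuous process, and the supremum of the second process is small in $L^1$.

By~\eqref{eq:adapt}, the sigma-algebras $S_n^{-1}\cG$ increase, and $Y^\eps\circ S_n$ is a martingale difference sequence. Since $|\Delta|\ll\eps v^*$, we have $|Y^\eps|\ll v^*+\E(v^*|\cF_0)\in L^2$. Truncating and recentring, we write $Y^\eps$ as the sum of two martingale differences, one bounded uniformly in $\eps$ and one with arbitrarily small $L^2$ norm. The first gives a tight process by Burkholder's inequality for fourth moments and Kolmogorov's criterion. The second is uniformly small by Doob's inequality.
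\end{proof}

\subsection{Occupation densities}

The next result identifies the limit. Its proof occupies this subsection and the next.

\begin{prop}\label{prop:res}
Let $\lambda>0$ and let $\Phi^\eps$ be $\cG$-measurable with $|\Phi^\eps|\le1$. Define
\[
\psi^\eps=\int_0^\infty e^{-\lambda t}\,\Phi^\eps\circ S_{-t/\eps^2}\,dt.
\]
Suppose that there exists $\rho\in L^\infty(\varpi)$ such that, along a sequence $\eps\to0$, we have $\int\Phi^\eps F\,dm\to\int\rho F\,d\varpi$ for all $F\in C(\Gamma)$. Then, along this sequence,
\[
\int\psi^\eps F\,dm\to\int F\,(\lambda-\cL)^{-1}\rho\,d\varpi\qquad\text{for all }F\in C(\Gamma).
\]
\end{prop}

We may pass to subsequences freely. Note that $|\psi^\eps|\le1/\lambda$ and that $\psi^\eps$ is $\cG$-measurable by~\eqref{eq:adapt}. The derivative of $t\mapsto\psi^\eps\circ S_t$ is $\eps^2(\Phi^\eps-\lambda\psi^\eps)\circ S_t$. Hence, for $w\in L^1(m)$,
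\begin{equation}\label{eq:almost}
\Big|\int\psi^\eps\,(w\circ S_t-w)\,dm\Big|\le2\eps^2|t|\,|w|_1.
\end{equation}
Taking Laplace transforms in Lemma~\ref{lem:dynkin}, we obtain
\begin{equation}\label{eq:weak}
\int(\lambda\psi^\eps-\Phi^\eps)\,W_F\,dm=\int\psi^\eps\,U_F\,dm\qquad\text{for }F\in\cC.
\end{equation}
Passing to a subsequence, $\psi^\eps\to\psi$ weak-$*$ in $L^\infty(m)$.

\begin{lemma}\label{lem:edge}
The limit $\psi$ is a function on $\Gamma$, and
\begin{equation}\label{eq:limweak}
\int(\lambda\psi-\rho)F\,d\varpi=\frac12\int\psi\,(DF')'\,dh\qquad\text{for }F\in\cC.
\end{equation}
On each edge, $\psi$ has a version that is $C^1$ up to any saddle endpoint. Moreover, $D\psi'$ is absolutely continuous and $\frac12(D\psi')'=\tau(\lambda\psi-\rho)$.
\end{lemma}

\begin{proof}
If $w$ is bounded and continuous in $x$, then $w\circ S^\eps_t\to w\circ S^0_t$ in $L^1$. By~\eqref{eq:almost}, $\psi$ is $S^0_t$-invariant. It is also $\cG$-measurable, so $\psi=\psi\circ S^0_{-t}$ is $\cB\otimes\cF_{-t}$-measurable for every $t$. By~\eqref{eq:K}, $\int_Mf(x)\psi(x,\cdot)\,dx$ is constant for every $f\in C(M)$. Thus $\psi$ does not depend on $\omega$. Being $\phi_t$-invariant, it is a function on $\Gamma$. Equation~\eqref{eq:limweak} now follows from~\eqref{eq:weak} and Lemma~\ref{lem:D}(a).

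By~\eqref{eq:limweak}, on each edge the distribution $(D\psi)'-D'\psi$ is an antiderivative of the integrable function $2\tau(\lambda\psi-\rho)$. Hence $D\psi$ is absolutely continuous. Since $D$ is absolutely continuous and positive away from the centres, $\psi$ is locally absolutely continuous there, and $D\psi'$ equals this antiderivative.
\end{proof}

Write $\psi_e(o)$ for the limit of $\psi$ at the saddle $o$ along the edge $e$. The key step is to show that this does not depend on $e$.

\subsection{The separatrix layer}

Fix a saddle $o$ and use the conventions of Subsection~\ref{sec:box}. Passing to a further subsequence, we can suppose for $j=1,2$ that
\[
\psi^\eps(\iota_j(\eps y,s),\omega)\to Q_j(y,s,\omega)
\]
weak-$*$ on $K\times\Lambda$ for every compact set $K\subset\R^2$. The functions $Q_j$ are bounded and are measurable with respect to $\cB(\R^2)\otimes\cF_0$. Define
\[
\xi_j(s,\omega)=\int_{-\infty}^sg(\ell_j(u),T_u\omega)\,du,\qquad\xi_j=\xi_j(\infty,\cdot).
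\]
These integrals converge in $L^2$ since $\int_\R a(\ell_j(u))\,du<\infty$. The Melnikov integral $\xi_j$ has mean zero and variance $\sigma^2(\ell_j)>0$.

\begin{lemma}\label{lem:loop}
There exist $G_1,G_2\in L^\infty(\R)$ such that
\[
Q_j(y,s,T_s\omega)=G_j(y-\xi_j(s,\omega))\quad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Consider the flow
\[
\Theta_t(y,s,\omega)=\Big(y+\int_0^tg(\ell(s+u),T_u\omega)\,du,\;s+t,\;T_t\omega\Big),
\]
which preserves $dy\,ds\,d\mu$. Since $\frac d{dt}H(x_t)=\eps\,g\circ S_t$, the map $S_t^\eps$, written in the coordinates $x=\iota(\eps y,s)$, converges pointwise to $\Theta_t$.

Fix $t$. Let $w(y,s,\omega)$ be bounded and continuous in $(y,s)$. Suppose that $w$ vanishes unless $|y|$, $|s|$ and $\int_{-|t|}^{|t|}|v(T_u\omega)|\,du$ are at most some constant. Such functions are dense in $L^1$. Define $w^\eps(\iota(\eps y,s),\omega)=w(y,s,\omega)$, extended by zero to $M\times\Lambda$.

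On the support of $w^\eps\circ S_t$, the point $x$ is within $O(\eps)$ of $\phi_{-t}x_t$. So for small $\eps$ this support lies over a fixed compact set in the coordinates $(y,s)$. By bounded convergence, $w^\eps\circ S_t\to w\circ\Theta_t$ in $L^1$ in these coordinates. Since $dm=\eps\,dy\,ds\,d\mu$, dividing~\eqref{eq:almost} by $\eps$ gives $\int Q\,(w\circ\Theta_t-w)=0$. Hence $Q$ is $\Theta_t$-invariant.

The measure-preserving bijection $(y,s,\omega)\mapsto(y+\xi(s,\omega),s,T_s\omega)$ conjugates translation in $s$ to $\Theta_t$. Therefore
\[
Q(y+\xi(s,\omega),s,T_s\omega)=G(y,\omega)\quad\text{almost everywhere}
\]
for some bounded $G$. For almost every $s$, the left-hand side is $\cB(\R)\otimes\cF_s$-measurable. Letting $s\to-\infty$ and using~\eqref{eq:K} as in Lemma~\ref{lem:edge}, we find that $G$ does not depend on $\omega$.
\end{proof}

Thus $G_j$ is the density entering the loop $\ell_j$. Define the outgoing density
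\[
G_j^+(y)=\E\,G_j(y-\xi_j).
\]
By Lemma~\ref{lem:loop}, $\bar Q_j(y,s):=\E\,Q_j(y,s,\cdot)=\E\,G_j(y-\xi_j(s,\cdot))$. Hence, weak-$*$ in $L^\infty(\R)$,
\begin{equation}\label{eq:inout}
\bar Q_j(\cdot,s)\to G_j\ \text{ as }s\to-\infty,\qquad\bar Q_j(\cdot,s)\to G^+_j\ \text{ as }s\to\infty.
\end{equation}

\begin{lemma}\label{lem:match}
Almost everywhere, $G_j^+=G_j$ on $(-\infty,0)$ and $G_j^+=G_{3-j}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $k$ be smooth with compact support in one of the two open half-lines, and define $j'$ by~\eqref{eq:next} for that half-line. Let $\vartheta$ be smooth with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Fix $N$. On the corner arcs from $\iota_j(h,N)$ to $\iota_{j'}(h,-N)$, define
\[
\zeta=\begin{cases}\vartheta(s-N)&\text{at }\iota_j(h,s),\ N\le s\le N+1,\\ \vartheta(-s-N)&\text{at }\iota_{j'}(h,s),\ -N-1\le s\le-N,\\ 1&\text{in between.}\end{cases}
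\]
Let $w^\eps=k(H/\eps)\,\zeta$ on these arcs and $w^\eps=0$ elsewhere. Since $k$ vanishes near $0$, this is a smooth function on $M$ for small $\eps$. Dividing~\eqref{eq:almost} by $t$ and letting $t\to0$, we obtain $\int\psi^\eps\,(X+\eps V)w^\eps\,dm=O(\eps^2)$. Now
\[
\eps^{-1}(X+\eps V)w^\eps=\eps^{-1}k(H/\eps)\,X\zeta+k(H/\eps)\,V\zeta+\eps^{-1}k'(H/\eps)\,g\,\zeta.
\]
The first two terms are supported in the flow boxes, and the second has $L^1$ norm $O(\eps)$ for fixed $N$. Since $\E|g|\ll a$, it follows from~\eqref{eq:corner} that the third has $L^1$ norm at most $Cr(N)$, with $C$ independent of $\eps$ and $N$. Letting $\eps\to0$,
\[
\iint k(y)\big\{\vartheta'(s-N)\,\bar Q_j(y,s)-\vartheta'(-s-N)\,\bar Q_{j'}(y,s)\big\}\,dy\,ds=O(r(N)).
\]
Letting $N\to\infty$ and using~\eqref{eq:inout}, we get $\int kG_j^+\,dy=\int kG_{j'}\,dy$.
\end{proof}

Lemma~\ref{lem:match} says that $(G_1,G_2)$ is an invariant density for the random separatrix map. The following Liouville theorem allows the Melnikov integrals to be arithmetic.

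\begin{lemma}\label{lem:liouville}
The functions $G_1$ and $G_2$ are periodic and have the same mean value $\bar G$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be smooth with compact support and equal to $1$ near $0$. Set $\eta_K(y)=\eta(y/K)$. By Lemma~\ref{lem:match}, $\sum_j(G_j^+)^2=\sum_jG_j^2$ almost everywhere. Hence
\begin{align*}
\sum_j\int\eta_K(y)\,\E\big(G_j(y-\xi_j)-G_j^+(y)\big)^2\,dy
&=\sum_j\int\eta_K(y)\big\{\E\,G_j(y-\xi_j)^2-G_j(y)^2\big\}\,dy\\
&=\sum_j\int G_j(y)^2\,\big\{\E\,\eta_K(y+\xi_j)-\eta_K(y)\big\}\,dy.
\end{align*}
Since $\E\xi_j=0$, Taylor's theorem bounds the last expression by a constant times $\sum_j\E\xi_j^2\int|\eta_K''|\,dy=O(1/K)$. Letting $K\to\infty$, we find that $G_j(\,\cdot-\xi_j(\omega))=G_j^+$ for almost every $\omega$.

As $\xi_j$ is not constant, $G_j$ is periodic. Also $G_j^+$ is a translate of $G_j$. Finally, the periodic functions $G_1^+$ and $G_2$ agree on a half-line, so they have the same mean.
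\end{proof}

\begin{lemma}\label{lem:cont}
$\psi_e(o)=\bar G$ for each of the three edges $e$ at $o$.
\end{lemma}

\begin{proof}
Let $F$ be smooth on $e$, equal to $|H|$ near $o$ and zero near the other endpoint. Set $F=0$ on the other edges. Let $\kappa:[0,\infty)\to\R$ be smooth, with $\kappa=0$ near $0$ and $\kappa(y)=y$ for $y\ge1$. Then $\int_0^\infty\kappa''=1$. Fix $K\ge1$ and define
\[
F_\eps=K\eps\,\kappa\big(|H|/(K\eps)\big)\ \text{ on }e\cap\{|H|\le K\eps\},\qquad F_\eps=F\ \text{ elsewhere}.
\]
For small $\eps$ we have $F_\eps\in\cC$. Also, $F_\eps\to F$ uniformly and $F_\eps'\to F'$ boundedly almost everywhere. On the open edge $e$,
\[
F_\eps''=F''+\eps^{-1}k_K(H/\eps),\qquad k_K(y)=K^{-1}\kappa''(|y|/K)\,1_{\{\pm y>0\}},
\]
where $\pm$ is the sign of $H$ on $e$. Substituting $F_\eps$ in~\eqref{eq:weak} and using Lemma~\ref{lem:D}(a),
\[
\int(\lambda\psi-\rho)F\,d\varpi=\frac12\int_e\psi\,(DF')'\,dh+\lim_{\eps\to0}I_\eps,\qquad
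I_\eps=\eps^{-1}\!\int_{\pi^{-1}e\times\Lambda}\!\psi^\eps\,k_K(H/\eps)\,A\,dm.
\]
Integrate by parts twice, using Lemmas~\ref{lem:D}(c) and~\ref{lem:edge}. This gives
\[
\frac12\int_e\psi\,(DF')'\,dh=-\frac12\sigma_e^2\,\psi_e(o)+\int(\lambda\psi-\rho)F\,d\varpi.
\]
Hence $\lim I_\eps=\frac12\sigma_e^2\psi_e(o)$.

We now compute the same limit in the layer. By~\eqref{eq:corner} and~\eqref{eq:A}, the corner arcs contribute $O(r(N))$ to $I_\eps$. In the flow boxes, $A(\iota_j(\eps y,s),\omega)\to A(\ell_j(s),\omega)$, with domination by a multiple of $|v|\chi^*$. Let $\eps\to0$ and then $N\to\infty$. By Lemma~\ref{lem:loop},
\[
\frac12\sigma_e^2\,\psi_e(o)=\sum_j\int_\R\int_\Lambda\Big(\int_\R k_K(y)\,G_j(y-\xi_j(s,\omega))\,dy\Big)A(\ell_j(s),T_s\omega)\,d\mu\,ds,
\]
where the sum is over the loops followed by $e$. By Lemma~\ref{lem:liouville}, the inner integral converges boundedly to $\bar G$ as $K\to\infty$. By~\eqref{eq:A} and Lemma~\ref{lem:D}(c), the right-hand side converges to $\frac12\sigma_e^2\bar G$. The result follows since $\sigma_e^2>0$.
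\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
By Lemmas~\ref{lem:edge} and~\ref{lem:cont}, $\psi\in H^1_{\rm loc}$. Integrating by parts in~\eqref{eq:limweak},
\[
\lambda\int\psi F\,d\varpi+\cE(\psi,F)=\int\rho F\,d\varpi
\]
for all $F\in\cC$ that vanish near the centres. By density, this holds for all $F\in H^1_{\rm loc}$ with compact support in $\Gamma^\circ$. The bounded function $(\lambda-\cL)^{-1}\rho$ satisfies the same identity.

Let $w=\psi-(\lambda-\cL)^{-1}\rho$. Take $F=\eta^2w$, where $\eta$ is Lipschitz with compact support in $\Gamma^\circ$. Then
\[
\lambda\int\eta^2w^2\,d\varpi=-\frac12\int D\,(\eta^2w'^2+2\eta\eta'ww')\,dh\le\frac12|w|_\infty^2\int D\eta'^2\,dh.
\]
By Lemma~\ref{lem:D}(b), logarithmic cutoffs at the centres give $\eta\uparrow1$ with $\int D\eta'^2\,dh\to0$. Hence $w=0$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
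Suppose first that $\nu=m$. By Lemma~\ref{lem:tight}, it suffices to identify an arbitrary subsequential limit $Z$. This limit is continuous and stationary, with marginal $\varpi$.

Let $0\le t_1\le\dots\le t_n$ and let $f_1,\dots,f_n\in C(\Gamma)$ with $|f_i|\le1$. Define
\[
\Pi=\prod_if_i(Z(t_i)),\qquad\rho(Z(t_n))=\E(\Pi|Z(t_n)),\qquad\Phi^\eps=\prod_if_i\circ S_{-(t_n-t_i)/\eps^2}.
\]
Then $\Phi^\eps$ is $\cG$-measurable by~\eqref{eq:adapt}. For $F\in C(\Gamma)$ and $t\ge0$, invariance of $m$ gives
\[
\int F\;\Phi^\eps\circ S_{-t/\eps^2}\,dm\to\E\big(\Pi\,F(Z(t_n+t))\big).
\]
The case $t=0$ is the hypothesis of Proposition~\ref{prop:res}. Hence, by symmetry of $\cL$,
\[
\int_0^\infty e^{-\lambda t}\,\E\big(\Pi\,F(Z(t_n+t))\big)\,dt=\int\rho\,(\lambda-\cL)^{-1}F\,d\varpi\qquad\text{for all }\lambda>0.
\]
By uniqueness of Laplace transforms and continuity in $t$,
\[
\E\big(\Pi\,F(Z(t_n+t))\big)=\E\big(\Pi\,(e^{t\cL}F)(Z(t_n))\big).
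\]
So $Z$ is the stationary Markov process with generator $\cL$.

For general $\nu$, we adapt the argument of~\cite{Eagleson,Zwei}. Let $f=d\nu/dm$, and let $\Xi$ be bounded and uniformly continuous on $C([0,t_*],\Gamma)$. Since $Z^\eps(t)\circ S_u=Z^\eps(t+\eps^2u)$, tightness implies that $\Xi(Z^\eps)\circ S_u-\Xi(Z^\eps)\to0$ in probability for each $u\ge0$. Hence in $\int f\,\Xi(Z^\eps)\,dm$ we may replace $f$ by $n^{-1}\int_0^nf\circ S^\eps_{-u}\,du$, with error $o(1)$ for each fixed $n$.

As $\eps\to0$, this average converges in $L^1$ to the corresponding average for $S^0$. As $n\to\infty$, the latter converges in $L^1$ to the conditional expectation of $f$ on the $S^0$-invariant sets. Since $T_t$ is mixing, $S^0$ is ergodic on $\pi^{-1}z\times\Lambda$ for every closed orbit $\pi^{-1}z$. So this conditional expectation is $\bar f(\pi x)$, where $\bar f=\E(f|\pi x)$. Approximating $\bar f$ in $L^1(\varpi)$ by continuous functions and using the stationary case, we obtain
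\[
\int\Xi(Z^\eps)\,d\nu\to\E\big(\bar f(Z(0))\,\Xi(Z)\big),
\]
with $Z$ stationary on the right-hand side. This is the required statement.
\end{proof}

\section{Noninvertible setting}\label{sec:non}

Now let $T_t$, $t\ge0$, be an exact semiflow, so $\bigcap_tT_t^{-1}\cF$ is trivial. The transfer operators $P_t$ are defined by $\int P_tv\,w\,d\mu=\int v\,w\circ T_t\,d\mu$. In this setting, equation~\eqref{eq:ode} is deterministic, and the only randomness is in the initial condition $(x,\omega)$. Our hypothesis is
\begin{equation}\label{eq:Hnon}
\int_1^\infty s\log s\;|P_sv|_{p'}\,ds<\infty.
\end{equation}

\begin{thm}\label{thm:non}
Suppose that $T_t$ is exact and that~\eqref{eq:ND} and~\eqref{eq:Hnon} hold. Then the conclusion of Theorem~\ref{thm:inv} holds for every probability measure $\nu$ absolutely continuous with respect to $m$.
\end{thm}

\begin{proof}
We reverse time, as in~\cite{KM,GM}. Pass to the natural extension, a flow that we still denote by $T_t$, and let $\cF_0$ be the pullback of the original sigma-algebra. Then $\widetilde T_t=T_{-t}$ satisfies~\eqref{eq:K}, and $\E(v\circ\widetilde T_s|\cF_0)$ is the lift of $P_sv$.

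The curve $t\mapsto x_{-t}$ solves~\eqref{eq:ode} with $(H,v,T)$ replaced by $(-H,-v,\widetilde T)$. This replacement sends $\phi_s$ to $\phi_{-s}$ and $R(s)$ to $R(-s)$. It therefore preserves $\Gamma$, $\tau$, $D$ and $\sigma^2$, and hence $\cL$. By Theorem~\ref{thm:inv}, under $m$, the process $\pi(x_{-t/\eps^2})$ converges to the stationary process $Z$.

By invariance of $m$, the process $Z^\eps$ on $[0,t_*]$ has the same law as $t\mapsto\pi(x_{(t-t_*)/\eps^2})$. So it converges to $t\mapsto Z(t_*-t)$, which has the law of $Z$ since $\cL$ is symmetric. This proves the result for $\nu=m$. The passage to general $\nu$ in the proof of Theorem~\ref{thm:inv} uses only the stationary case and mixing, so it applies unchanged.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, we give classes of forcing that satisfy our mixing hypotheses.

\subsection{Invertible setting}

Let $v(t)$ be a measurable stationary process with mean zero and with $v(0)\in L^p$ for some $p>2$. Let $\alpha(s)$ be its strong mixing coefficients. Take $T_t$ to be the shift on path space and let $\cF_0$ be generated by the past. If $\alpha(s)\to0$, then~\eqref{eq:K} holds. By Davydov's covariance inequality~\cite{Davydov}, $\gamma(s)\ll\alpha(s)^{1-2/p}$. So~\eqref{eq:H} holds whenever
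\[
\int_1^\infty s\log s\;\alpha(s)^{1-2/p}\,ds<\infty.
\]
This includes Ornstein--Uhlenbeck noise, random telegraph noise, and every bounded process with $\alpha(s)=O(s^{-2-\delta})$ for some $\delta>0$.

\subsection{Noninvertible setting}

Suppose that a semiflow satisfies
\[
\Big|\int_\Lambda v\;w\circ T_s\,d\mu\Big|\le C_v\,s^{-r}|w|_\infty\qquad\text{for all }w\in L^\infty,\ s\ge1,
\]
for a class of bounded observables $v$ that is dense among the mean zero functions in $L^1$. By duality, $|P_sv|_1\le C_vs^{-r}$. If $r>2$, then the semiflow is exact and~\eqref{eq:Hnon} holds with $p=\infty$ for these observables.

Such estimates are known for sufficiently smooth observables of typical suspension semiflows over maps modelled by Young towers; see~\cite{Mel} and the discussion in~\cite[Section~4.1]{GM}. For suspensions over the intermittent maps of~\cite{LSV} with parameter $\theta\in(0,1)$, the exponent is $r=\theta^{-1}-1$. So Theorem~\ref{thm:non} applies for $\theta<\frac13$.

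\section{Application to oscillators}\label{sec:osc}

Consider the forced oscillator
\begin{equation}\label{eq:osc}
\ddot q+U'(q)=\eps\,v(T_t\omega),\qquad H=\tfrac12\dot q^2+U(q).
\end{equation}
Here $U:\R\to\R$ is a smooth Morse function with finitely many critical points. We assume that its local maxima have distinct values and that $U\to\infty$ as $|q|\to\infty$. The scalar forcing $v$ has spectral density $\widehat R(k)=\int_\R R(s)e^{-iks}\,ds$.

For a closed orbit $z$, let $c_n(z)$ be the Fourier coefficients of the periodic function $\dot q$. For a homoclinic orbit $\ell$, let $c_\ell(k)=\int_\R\dot q(s)e^{-iks}\,ds$.

\begin{prop}
Suppose that the forcing satisfies~\eqref{eq:K} and~\eqref{eq:H}, or that it is generated by an exact semiflow and satisfies~\eqref{eq:Hnon}. Suppose also that $\widehat R>0$ everywhere. Let $E$ exceed all critical values of $U$, and let $\nu$ be absolutely continuous with respect to $\Leb\times\mu$ and carried by $\{H<E\}$.

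Then $Z^\eps$, stopped at energy $E$, converges weakly to the diffusion~\eqref{eq:L}, stopped at energy $E$. The coefficients are
\[
D(z)=\tau(z)\sum_{n\in\mathbb Z}|c_n(z)|^2\,\widehat R\Big(\frac{2\pi n}{\tau(z)}\Big),\qquad
\sigma^2(\ell)=\frac1{2\pi}\int_\R\widehat R(k)\,|c_\ell(k)|^2\,dk.
\]
\end{prop}

\begin{proof}
We have $\beta=\dot q$, so the formulas follow from~\eqref{eq:D}, \eqref{eq:sigma} and Parseval's identity. The same calculation shows that $D(z)>0$ whenever $\beta$ is not identically zero on the orbit. Equivalently, the stream function of the perturbation is not constant on the orbit. Likewise, $\sigma^2(\ell)>0$.

Cap off the disc $\{H\le E+1\}$ to obtain a sphere, extending $H$ with a single new maximum. Extend the stream function so that it is not constant on any closed orbit in the cap. Then~\eqref{eq:ND} holds, and Theorem~\ref{thm:inv} or~\ref{thm:non} applies. (The normalisation of area is immaterial.) The modified system agrees with~\eqref{eq:osc} until the energy reaches $E$. The limit is a nondegenerate one-dimensional diffusion near level $E$, so stopping there is almost surely a continuous operation.
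\end{proof}

Formally setting $\widehat R\equiv1$ gives $\sigma^2(\ell)=\int\dot q^2\,ds$. This is the area enclosed by $\ell$, and we recover the white noise gluing weights of Freidlin \& Weber~\cite{FWeber}. For correlated forcing, the weights depend on the whole spectrum. For instance, the Duffing potential $U(q)=\frac14q^4-\frac12q^2$ has homoclinic orbits $q(s)=\pm\sqrt2\operatorname{sech}s$, and
\[
\sigma^2(\ell)=\pi\int_\R\widehat R(k)\,k^2\operatorname{sech}^2(\pi k/2)\,dk.
\]

\end{document}
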